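\documentclass[aps,preprint,amsmath,amssymb,amsfonts,nofootinbib]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\Lie}{{\cal L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{A complete gauge theory for the incompressible Euler equations without Clebsch scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a single abelian gauge field, with a constrained BF term and no Clebsch scalars or particle labels, describes every smooth incompressible Euler flow whose vorticity is not identically zero. This holds on any compact connected oriented manifold of dimension at least three, with no condition on the helicity, the vortex lines or the zeros of the vorticity. On a closed three-manifold the result rests on a global representation theorem: every such velocity field is a gradient plus the Poynting vector $D\times B$ of two divergence free fields, and $D$ can be taken to be a volume preserving rearrangement of any prescribed divergence free field with nondegenerate zeros. It follows that every vorticity field is a single Lie bracket of two vorticity fields. Vorticity and local helicity appear in the theory as composite field strengths. We also show that irrotational flows can be true exceptions, and that vortex lines ending on a wall require boundary charges.
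\end{abstract}

\maketitle

\section{Introduction}

Since the work of Clebsch, Eulerian action principles for an ideal fluid have been built by expressing the velocity in terms of potentials. A choice of potentials can exclude flows for topological reasons. One pair of globally defined Clebsch scalars, for example, forces the helicity \cite{Moffatt} to vanish. For any such action one must therefore ask whether it is complete, that is, whether all Euler flows occur among its solutions.

This question has returned with the recent gauge theories of fluids. Tong wrote the shallow water equations as a gauge theory with a Chern-Simons term \cite{Tong}, and related theories were found for the Euler equations in 2+1 dimensions \cite{Nastase,Eling2}. In 3+1 dimensions, Eling \cite{Eling3} proposed two actions with a BF term. The first has a fundamental 1-form gauge field, but its field equations set the local helicity to zero. The second replaces that gauge field by a Clebsch pair. This frees the local helicity, but brings back the classical restrictions on Clebsch flows.

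The known way to obtain a complete theory is to add more advected scalars, either particle labels or further Clebsch pairs \cite{Yoshida,DiezRatiu}. Can the gauge field do the job without them? In this paper we prove that it can. We keep the fundamental gauge field and the BF term, and require the 2-form in that term to have no component along the fluid worldlines. In three spatial dimensions the field equations then give the Euler equations together with
\begin{align}
v=\nabla\phi+D\times B,\qquad \dv D=0,\qquad B=\curl A. \label{poynting}
\end{align}
Our main result is that every smooth Euler flow whose vorticity is not identically zero has this form, with globally smooth and single valued $\phi$, $D$ and $A$, for as long as the flow exists. The analogous statement holds in all higher dimensions.

The variables in (\ref{poynting}) are not new. Our action is of the type introduced for magnetohydrodynamics by Calkin \cite{Calkin} and by Zakharov and Kuznetsov \cite{ZK}, with the magnetic energy omitted; see also \cite{WebbAnco}. It is an instance of Clebsch variables in the generalized sense of Marsden and Weinstein \cite{MW}. In magnetohydrodynamics $B$ is a given physical field, and (\ref{poynting}) is incomplete, since on a closed manifold it forces $\int v\cdot B=0$. Scalar labels are added there to describe general flows \cite{Kats}. What we prove, and have not found in the literature, is that the representation becomes complete once both $D$ and $B$ may be chosen.

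The result also has an algebraic consequence. Lichnerowicz showed that every exact divergence free vector field is a finite sum of Lie brackets of such fields \cite{Lich}; see also \cite{JRV}. We find that on a closed three-manifold one bracket is enough. The single bracket problem without the volume constraint is studied in \cite{Zeng}.

In Section II we fix conventions and identify flows that the actions of \cite{Eling3} leave out. Section III gives the action, derives the fluid dictionary, and reduces completeness to a statement about initial data. That statement is proved in Section IV. Section V treats boundaries, and we end with some consequences and open questions.

\section{Gauge variables for incompressible fluids}

\subsection{Lie transport and local helicity}

Throughout, $M$ is a compact connected oriented Riemannian manifold of dimension $n\ge3$ with volume form $\mu$, and all fields are smooth. The 1-form dual to a vector $v$ is $v^\flat$. A vector field $Y$ is divergence free if $\iota_Y\mu$ is closed, and is called exact if $\iota_Y\mu$ is exact. For $n=3$ the exact fields are the curls, and the vorticity is defined by $\iota_\omega\mu=dv^\flat$. Volume preserving maps are understood to preserve orientation.

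The Euler equations are
\begin{align}
(\partial_t+\Lie_v)v^\flat=d\left(\tfrac12|v|^2-p\right),\qquad \dv v=0, \label{euler}
\end{align}
with $v\cdot\hat n=0$ if there is a boundary with outward unit normal $\hat n$. If the Weber potential $\phi$ solves
\begin{align}
(\partial_t+\Lie_v)\phi=\tfrac12|v|^2-p, \label{weber}
\end{align}
then the vortex momentum $u=v^\flat-d\phi$ is Lie transported, meaning that $(\partial_t+\Lie_v)u=0$ \cite{Kuzmin}. For $n=3$ it follows that the local helicity $\sigma=u(\omega)$ is constant along particle paths.

\subsection{Restrictions in the BF and Clebsch BF actions}

The dictionary proposed in \cite{Eling3} has a 2-form field strength with magnetic field $\omega$ and electric field $-v\times\omega$, and a 3-form field strength $H=dP$ dual to the current $(\sigma,\sigma v)$. In the first action of that paper the 1-form gauge field appears only in the term $P\wedge F$. Its field equation is therefore $H=0$, unless an external current is supplied.

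The Clebsch BF action gives instead $\omega=\nabla\alpha\times\nabla\beta$. On a closed manifold $v^\flat-\alpha\,d\beta$ is then a closed form, so the total helicity $\int v^\flat\wedge dv^\flat$ vanishes. There is also a local restriction \cite{GH}. Suppose that $\omega(q)=0$. Differentiating $\omega\cdot\nabla\alpha=\omega\cdot\nabla\beta=0$ at $q$ shows that, if the matrix $\nabla\omega(q)$ is invertible, both gradients vanish at $q$. But then $\nabla\omega(q)=0$, a contradiction. One nondegenerate zero of the vorticity thus rules out a Clebsch pair, even a multivalued one.

\section{Action principle with a constrained BF term}

\subsection{Field equations}

Let $F$ be the field strength of the spacetime 1-form $A_0\,dt+A$. Unless stated otherwise, $d$ is the spatial exterior derivative, so that
\begin{align}
F=E\wedge dt+dA,\qquad E=dA_0-\partial_tA.
\end{align}
Let $V=\partial_t+v$, and let $P$ be an $(n-1)$-form on spacetime. We consider the action
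\begin{align}
S=\int dt\int_M\left(\tfrac12|v|^2-v\cdot\nabla\phi\right)\mu+\int P\wedge F,\qquad \iota_VP=0. \label{action}
\end{align}
The general solution of the constraint is $P=\iota_V\iota_D(dt\wedge\mu)$, where $D$ is a spatial vector field. Then
\begin{align}
P\wedge F=\big(E(D)+dA(D,v)\big)\,dt\wedge\mu,
\end{align}
and we vary $v,\phi,D,A_0,A$ independently. In 3+1 dimensions, with $B=\curl A$,
\begin{align}
S=\int dt\int_M\left(\tfrac12|v|^2-v\cdot\nabla\phi+D\cdot(E+v\times B)\right)\mu.
\end{align}
The field $D$ plays the role of the electric displacement. The action is exactly invariant under gauge transformations of $(A_0,A)$. The constraint removes the gauge symmetry of $P$.

If $M$ has a boundary, we hold $(A_0,A)$ fixed there and leave $\phi$ free. Varying $\phi$ gives $\dv v=0$ and $v\cdot\hat n=0$, and varying $A_0$ gives the Gauss law $\dv D=0$. Using these two equations and
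\begin{align}
d\,\delta A(D,v)=D\big(\delta A(v)\big)-v\big(\delta A(D)\big)+\delta A([v,D]), \label{parts}
\end{align}
the variations of $A$, $D$ and $v$ give respectively
\begin{align}
\partial_tD+[v,D]&=0, \label{eqA}\\
\partial_tA-dA_0+\iota_vdA&=0, \label{eqD}\\
v^\flat&=d\phi-\iota_DdA. \label{eqv}
\end{align}
For $n=3$, Eq.~(\ref{eqD}) is $E+v\times B=0$ and Eq.~(\ref{eqv}) is (\ref{poynting}).

\begin{theorem}\label{main}
The velocity of every solution of the gauge theory (\ref{action}) satisfies the incompressible Euler equations. Conversely, every smooth Euler flow on $M\times[0,T)$ whose initial vorticity is not identically zero is the velocity of a solution for which $\phi,D,A_0,A$ are smooth and single valued on all of $M\times[0,T)$.
\end{theorem}

\begin{proof}
By (\ref{eqA}) and the exterior derivative of (\ref{eqD}), both $D$ and $dA$ are Lie transported. Hence so is $\iota_DdA$. Applying $\partial_t+\Lie_v$ to (\ref{eqv}) gives (\ref{euler}), with the pressure defined by (\ref{weber}).

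For the converse, Theorem \ref{rep} below provides a divergence free $D(0)$, a 1-form $A(0)$ and a function $\phi(0)$ satisfying (\ref{eqv}) at $t=0$. If $M$ has a boundary, we extend $\mu$ and $v^\flat(0)$ smoothly to the double of $M$, apply that theorem there, and restrict the result to $M$. Let $\Phi_t$ be the flow of $v$, and set
\begin{align}
D(t)=\Phi_{t*}D(0),\qquad A(t)=\Phi_{t*}A(0),\qquad A_0=-A(v).
\end{align}
The Gauss law holds because $\Phi_t$ preserves volume. Eq.~(\ref{eqA}) holds by construction, and (\ref{eqD}) follows from Cartan's formula. Define $\phi(t)$ by integrating (\ref{weber}) along particle paths. Then $v^\flat-d\phi+\iota_DdA$ is Lie transported and vanishes initially, so (\ref{eqv}) holds at all times.
\end{proof}

\subsection{Vorticity and helicity as composite field strengths}

For $n=3$ the dictionary of \cite{Eling3} now follows from the field equations. In this subsection $d$ acts on spacetime forms. Define the gauge invariant forms
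\begin{align}
{\cal A}=-\iota_DF,\qquad {\cal F}=d{\cal A},\qquad {\cal H}={\cal A}\wedge{\cal F}.
\end{align}
By (\ref{eqv}), the spatial part of ${\cal A}$ is the vortex momentum $u$. Eqs.~(\ref{eqA}) and (\ref{eqD}) state that $[V,D]=0$ and $\iota_VF=0$. They imply $\iota_V{\cal A}=0$ and $\Lie_V{\cal A}=0$, and therefore $\iota_V{\cal F}=0$. Thus ${\cal F}$ has magnetic field $\omega$ and electric field $-v\times\omega$.

The 3-form ${\cal H}$ is also annihilated by $\iota_V$, and its spatial part is $\sigma\mu$. Hence ${\cal H}=\sigma\,\iota_V(dt\wedge\mu)$, which is dual to $(\sigma,\sigma v)$. It is closed, because $d{\cal H}={\cal F}\wedge{\cal F}$ is a top form annihilated by $\iota_V$. Explicitly,
\begin{align}
\omega=\curl(D\times B)=[B,D],\qquad \sigma=(D\times B)\cdot[B,D]. \label{bracket}
\end{align}
If the fundamental magnetic field $B$ were itself equal to $\omega$, we would have $\sigma=(D\times B)\cdot B=0$. That identification therefore reproduces the restriction found in \cite{Eling3}.

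As an example with helicity, take the steady flow $v=(\cos z,\sin z,0)$ on the three-torus. The field equations are solved by $\phi=A_0=0$ and
\begin{align}
A=(-\sin z,\cos z,-t),\qquad B=(\sin z,-\cos z,0),\qquad D=(0,0,1)-tB.
\end{align}
Here $\omega=-v$ and $\sigma=-1$.

\section{Completeness of the gauge theory}

\subsection{The representation theorem}

In this section $M$ has no boundary, and the proofs use only its volume form. We call a divergence free field $Y$ \emph{universal} if, for every 1-form $\xi$ with $d\xi\not\equiv0$, there are a volume preserving diffeomorphism $g$ isotopic to the identity, a 1-form $A$ and a function $\phi$ such that
\begin{align}
\xi=d\phi-\iota_DdA,\qquad D=g_*Y. \label{goal}
\end{align}

\begin{theorem}\label{rep}
For $n=3$, every divergence free field whose zeros, if any, are nondegenerate is universal. For every $n\ge3$, the manifold $M$ carries an exact universal field.
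\end{theorem}

If $Y$ is exact then so is $g_*Y$. Together with (\ref{bracket}), this gives the following statement, in which the case $\omega\equiv0$ is trivial.

\begin{corollary}
On a closed connected three-manifold with a volume form, every exact divergence free field $\omega$ is a single bracket $[B,D]$ of exact divergence free fields.
\end{corollary}

On a flat torus one can represent velocities of zero mean by taking $D$ to be a constant Diophantine vector and using Fourier series; compare \cite{Mokhtari}. In general no fixed $D$ of a given type will do, because (\ref{goal}) forces the circulation of $\xi$ to vanish around every closed line of $D$. The role of $g$ is to remove all obstructions of this kind at once. The strategy follows the classical proof that a traceless matrix is a commutator, in which one first conjugates the matrix to have zero diagonal \cite{Shoda}.

Fix $Y$, and write $\xi\sim\xi'$ if $\xi-\xi'=\Lie_Y\eta+d\psi$ for some 1-form $\eta$ and function $\psi$ on $M$. It is enough to find $g$ with
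\begin{align}
g^*\xi\sim0. \label{reduced}
\end{align}
Indeed, then $g^*\xi=\iota_Yd\eta+d(\psi+\iota_Y\eta)$, and pushing forward by $g$ gives (\ref{goal}).

We will use two properties of this equivalence. First, if $\tau_t$ is the flow of $Y$, then $\tau_t^*\gamma-\gamma=\Lie_Y\int_0^t\tau_{t'}^*\gamma\,dt'$ for any 1-form $\gamma$, so
\begin{align}
\tau_t^*\gamma\sim\gamma. \label{slide}
\end{align}
Second, near a point where $Y\ne0$ there are coordinates $(y_1,\dots,y_{n-1},z)$ in which $Y=\partial_z$ and $\mu$ is the standard volume form. One obtains them by making $\iota_Y\mu$ standard on a transversal and then following the flow. We call a box in such coordinates a flow box. For $\gamma$ compactly supported in an open flow box, let $\langle\gamma\rangle(y)\in\mathbb R^n$ be the list of the integrals over $z$ of its $n$ components. Then
\begin{align}
\langle\gamma\rangle=0\quad\Longrightarrow\quad\gamma\sim0, \label{average}
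\end{align}
because the componentwise primitive $\eta$ of $\gamma$ in $z$ has compact support in the box and satisfies $\Lie_Y\eta=\gamma$.

\subsection{Three lemmas}

The first lemma is a standard consequence of the disc theorem and Moser's method \cite{Palais}.

\begin{lemma}\label{extend}
Let $W$ be a connected manifold without boundary, of dimension $n\ge3$, with volume form $\mu$. Let $K\subset W$ be a finite disjoint union of closed coordinate boxes. Any volume preserving embedding $f$ of a neighborhood of $K$ into $W$ agrees on $K$ with a compactly supported volume preserving diffeomorphism of $W$ that is isotopic to the identity.
\end{lemma}

\begin{proof}
Enclose the boxes in slightly larger disjoint smooth balls. By the disc theorem, $f$ agrees on these balls with a compactly supported diffeomorphism $\tilde f$ isotopic to the identity. The form $\tilde f^*\mu-\mu$ has zero integral and compact support in the connected manifold $W\setminus K$. It therefore has a primitive with compact support in $W\setminus K$. Moser's method gives a diffeomorphism $f_1$, isotopic to the identity and compactly supported in $W\setminus K$, with $f_1^*\tilde f^*\mu=\mu$. Take $\tilde f\circ f_1$.
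\end{proof}

The second lemma is the main step. It shows that a fixed number of rearrangements of a uniform vorticity can produce an arbitrary component of a 1-form, of any size. The use of two rapid oscillations in quadrature goes back to Nash \cite{Nash}. Here it gives an exact identity, so no iteration is needed. Put $(\epsilon_1,\dots,\epsilon_6)=(1,-1,-1,1,-1,-1)$.

\begin{lemma}\label{control}
Let $Q\subset\mathbb R^n$ be a bounded open box, and let $r,s,w$ be three distinct coordinates. For every $a\in C_c^\infty(Q)$ there are compactly supported volume preserving diffeomorphisms $h_1,\dots,h_6$ of $Q$ and a function $b\in C_c^\infty(Q)$ such that
\begin{align}
\sum_{l=1}^6\epsilon_l\,(h_l^*-1)(r\,ds)=a\,dw+b\,ds, \label{six}
\end{align}
and $\int b\,ds=0$ on every line parallel to the $s$ axis.
\end{lemma}

\begin{proof}
We suppress the remaining coordinates. Choose closed boxes $Q_1,Q_2$ with
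\begin{align}
\operatorname{supp}a\subset\operatorname{int}Q_1,\qquad Q_1\subset\operatorname{int}Q_2,\qquad Q_2\subset Q,
\end{align}
and let $c>0$ be less than the distance from $Q_1$ to $\partial Q_2$. For a large number $N$ and $j=1,2$, set
\begin{align}
f_1(w)=c\sin Nw,\qquad f_2(w)=c\cos Nw,\qquad \kappa_j=\frac{a\,f_j'}{c^2N^2}.
\end{align}
Then $\kappa_1f_1'+\kappa_2f_2'=a$.

The shear $s\mapsto s+f_j(w)$ preserves volume and maps $Q_1$ into $\operatorname{int}Q_2$. By Lemma \ref{extend}, it agrees on $Q_1$ with a volume preserving diffeomorphism $G_j$ compactly supported in $\operatorname{int}Q_2$. Let $k_j=\kappa_j\circ G_j^{-1}$. With functions extended by zero, this is
\begin{align}
k_j(r,s,w)=\kappa_j\big(r,s-f_j(w),w\big). \label{kj}
\end{align}
Both $k_j$ and $\partial_rk_j$ are uniformly $O(1/N)$.

For large $N$, the map $e'_j:r\mapsto r+k_j$ is thus a diffeomorphism of $\mathbb R^n$, equal to the identity outside $Q_2$. Let $J_j=(1+\partial_rk_j)\circ(e_j')^{-1}$, and define a second diffeomorphism by
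\begin{align}
e_j'':\ w\mapsto w+\int_{-\infty}^w\left(\frac1{J_j(r,s,w')}-1\right)dw'.
\end{align}
Its Jacobian is $1/J_j$, so $e_j''\circ e_j'$ preserves volume. This composition moves points by $O(1/N)$, and so maps $Q_2$ into $Q$ when $N$ is large. By Lemma \ref{extend}, it agrees on $Q_2$ with a compactly supported volume preserving diffeomorphism $e_j$ of $Q$. Since $e_j''$ changes neither $r$ nor $s$,
\begin{align}
(e_j^*-1)(r\,ds)=k_j\,ds\qquad\text{on }Q_2.
\end{align}

The operator $G_j^*-1$ annihilates every form that vanishes on $Q_2$. Therefore, on all of $Q$,
\begin{align}
(G_j^*-1)(e_j^*-1)(r\,ds)=(G_j^*-1)(k_j\,ds)=\kappa_jf_j'\,dw+(\kappa_j-k_j)\,ds.
\end{align}
The sum over $j$ is $a\,dw+b\,ds$ with $b=\sum_j(\kappa_j-k_j)$, and $\int b\,ds=0$ by (\ref{kj}). Finally,
\begin{align}
(G_j^*-1)(e_j^*-1)=\big((e_j\circ G_j)^*-1\big)-(e_j^*-1)-(G_j^*-1).
\end{align}
So (\ref{six}) holds with $(h_1,\dots,h_6)=(e_1\circ G_1,e_1,G_1,e_2\circ G_2,e_2,G_2)$.
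\end{proof}

The third lemma supplies disjoint transversals, as in Wilson's work on flows \cite{Wilson}. By a square we mean a closed cube of dimension $n-1$.

\begin{lemma}\label{sections}
Suppose that the zeros of $Y$ are hyperbolic. Let $K_q$ be sufficiently small closed neighborhoods of the zeros $q$, and let $\ell>0$. There are finitely many pairwise disjoint closed flow boxes $S_i\times[-\delta,\delta]$, disjoint from the $K_q$, such that each $S_i$ is a square of side at most $\ell$ and every nonconstant orbit meets some $\operatorname{int}S_i\times\{0\}$. The number $\delta$ may be decreased at will.
\end{lemma}

\begin{proof}
By the Hartman-Grobman theorem, the zeros have disjoint open neighborhoods containing no complete nonconstant orbit. Take the $K_q$ inside them. Every nonconstant orbit meets the compact complement of these neighborhoods. Cover that complement by finitely many open flow boxes whose closures avoid the $K_q$. Their central squares meet all nonconstant orbits, but may intersect one another.

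We replace these squares one at a time. Let $S$ be the next square, and enlarge its flow box slightly. For $y\in S$, the vertical segment through $y$ crosses the squares already chosen in finitely many points, by transversality. There are therefore a square $T_y$ centered at $y$, of side at most $\ell$, and an interval of heights $z$ for which $T_y\times\{z\}$ avoids those squares and the $K_q$. The interiors of finitely many $T_y$ cover $S$. Place these at distinct admissible heights, and use them instead of $S$. At the end the squares are disjoint, and we thicken them along the flow.
\end{proof}

\subsection{Proof in three dimensions}

Let $Y$ have nondegenerate zeros. There are finitely many, and they are hyperbolic: a traceless real $3\times3$ matrix with a pair of imaginary eigenvalues has zero as its third eigenvalue. We write $(x,y,z)$ for flow box coordinates, and prove (\ref{reduced}) in three steps.

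\emph{Step 1: placing uniform vorticity across the orbits of $Y$.} Since $d\xi\not\equiv0$, the vorticity of $\xi$ has a flow box. In it $\mu=dx\wedge dy\wedge dz$ and $d\xi=dx\wedge dy$. Inside this box we reserve disjoint open cubes of some common side $2\ell$, one for each zero of $Y$ and six more. On the last six we permute and reverse the coordinates, keeping $\mu$ standard, so that $d\xi$ takes the six forms
\begin{align}
\pm dx\wedge dy,\qquad \pm dy\wedge dz,\qquad \pm dx\wedge dz.
\end{align}

Near a zero $q$ of $Y$, choose coordinates with $\mu$ standard, a nonzero constant vector field $X$, and a 1-form $\eta_q$ with $d\eta_q=\iota_X\mu$. Then $d\Lie_Y\eta_q=\iota_{[Y,X]}\mu$, which is nonzero at $q$ by nondegeneracy. In a flow box of $[Y,X]$ this form is $dx\wedge dy$. Let $K_q$ be a small closed cube about $q$ in that flow box. Translating $K_q$ into its reserved cube gives a volume preserving embedding that pulls $d\xi$ back to $d\Lie_Y\eta_q$.

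Now apply Lemma \ref{sections}, taking $\delta$ so small that the sum of the heights of the flow boxes is less than $\ell$. Call their interiors $U_i$. In each box choose eighteen disjoint closed slabs of the form $S_i\times I$, all of the same thickness. We identify their interiors with one open box $Q_i$ by translations in $z$. Assign six slabs, labeled $l=1,\dots,6$, to each of the triples
\begin{align}
(r,s,w)=(x,y,z),\qquad(y,z,x),\qquad(x,z,y). \label{triples}
\end{align}
Translate the slab with labels $(r,s,w)$ and $l$ into the reserved cube on which $d\xi=\epsilon_l\,dr\wedge ds$. The slabs have width at most $\ell$ and total height less than $\ell$, so their images can be stacked disjointly.

By Lemma \ref{extend}, these embeddings of the slabs and of the $K_q$ extend to one volume preserving diffeomorphism $g_0$ of $M$. Put $\xi_0=g_0^*\xi$. By the Poincar\'e lemma,
\begin{align}
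\xi_0&=\epsilon_l\,r\,ds+\text{exact}&&\text{on each slab}, \label{slab}\\
\xi_0&=\Lie_Y\eta_q+d\psi_q&&\text{on each }K_q, \label{zero}
\end{align}
for some functions $\psi_q$.

\emph{Step 2: moving the obstruction into the flow boxes.} Let $\chi_q$ be a cutoff supported in $\operatorname{int}K_q$ and equal to one near $q$. By (\ref{zero}), the form
\begin{align}
\xi_0-\sum_q\big(\Lie_Y(\chi_q\eta_q)+d(\chi_q\psi_q)\big)
\end{align}
vanishes near the zeros of $Y$. Its compact support is therefore covered by finitely many of the open sets $\tau_t(U_i)$. We split the form with a partition of unity and use (\ref{slide}) on each piece. This gives
\begin{align}
\xi_0\sim\sum_i\gamma_i, \label{gammas}
\end{align}
where $\gamma_i$ has compact support in $U_i$. The $\gamma_i$ depend on $g_0$ and may be large. This does no harm, since the number of maps and the signs in Lemma \ref{control} do not depend on $a$.

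\emph{Step 3: cancelling the obstruction.} Fix $i$ and write $\langle\gamma_i\rangle=(c_x,c_y,c_z)$. These are compactly supported functions on $\operatorname{int}S_i$. Let $\chi(z)$ be a bump function of integral one in the $z$ interval of $Q_i$. We apply Lemma \ref{control} on $Q_i$ once for each triple in (\ref{triples}).

For the first triple take $a=-\chi c_z$. The right side of (\ref{six}) is $-\chi c_z\,dz+b\,dy$ for some $b$; put $\bar b=\int b\,dz$. For the second triple take $a=-\chi c_x$, and for the third take $a=-\chi(c_y+\bar b)$. In these two cases $s=z$, so the extra terms in (\ref{six}) have zero integral in $z$. The three right sides therefore have total $z$ integral
\begin{align}
(0,\bar b,-c_z)+(-c_x,0,0)+(0,-c_y-\bar b,0)=-\langle\gamma_i\rangle. \label{cancel}
\end{align}

Do this for every $i$. Let $g_1$ act on each slab by the corresponding map $h_l$, and as the identity elsewhere. An exact term $d\psi$ in (\ref{slab}) changes by $d(\psi\circ h_l-\psi)$. This is exact on $M$, since $\psi\circ h_l-\psi$ has compact support in the interior of the slab. Hence
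\begin{align}
g_1^*\xi_0\sim\xi_0+\sum_i\gamma_i',
\end{align}
where $\gamma_i'$ is the sum of the forms $\epsilon_l(h_l^*-1)(r\,ds)$ over the eighteen slabs of the $i$th box. Translation in $z$ does not change $\langle\,\cdot\,\rangle$, so (\ref{cancel}) gives $\langle\gamma_i+\gamma_i'\rangle=0$. By (\ref{gammas}) and (\ref{average}), $g_1^*\xi_0\sim0$. This is (\ref{reduced}) with $g=g_0\circ g_1$, and so $Y$ is universal.

To obtain an exact $Y$ with nondegenerate zeros, choose finitely many exact fields that span every tangent space. By parametric transversality, almost every linear combination of them has only nondegenerate zeros. This proves Theorem \ref{rep} for $n=3$.

\subsection{From three to higher dimensions}

Let $n\ge4$. The three lemmas and Step 2 apply without change. It remains to choose $Y$ and to allow for the possible ranks of $d\xi$.

\emph{The field $Y$.} We take $Y$ exact, with finitely many zeros. Near each zero, in coordinates with $\mu$ standard, we require
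\begin{align}
Y=\sum_j\lambda_jx_j\partial_j,\qquad \lambda=(1,\dots,1,1-n)\quad\text{or}\quad\lambda=\left(1,\dots,1,-\tfrac12,\tfrac52-n\right). \label{models}
\end{align}
These models are divergence free and hyperbolic, with indices $-1$ and $+1$. They satisfy $\lambda_1=\lambda_2=1$ and $\lambda_j+\lambda_k\ne0$ for all $j,k$.

Such a field exists. Place copies of the models with total index equal to the Euler characteristic of $M$. By Hopf's theorem they extend to a vector field with no other zeros. We then use the following case of Gromov's relative $h$-principle for open ample relations \cite{Gromov}: if $n\ge3$ and a nowhere zero $(n-1)$-form equals $d\zeta$ near a closed set, then there is a global $(n-2)$-form $\zeta'$, equal to $\zeta$ near that set, with $d\zeta'$ nowhere zero. Apply this on the complement of the zeros, relative to small punctured closed balls about them, and define $Y$ by $\iota_Y\mu=d\zeta'$.

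\emph{A normal form for $d\xi$.} Let $2m\ge2$ be the maximal rank of $d\xi$. There is a chart about the origin in which $\mu$ is standard and
\begin{align}
d\xi=\Omega:=\theta(x_1)\,dx_1\wedge dx_2+\sum_{j=2}^m dx_{2j-1}\wedge dx_{2j}, \label{normal}
\end{align}
with $\theta\equiv1$ if $2m<n$. To see this, start with Darboux coordinates where the rank is maximal, and write $\mu=\rho\,dx_1\wedge\dots\wedge dx_n$. If $2m<n$, replace $x_n$ by $\int\rho\,dx_n$. If $2m=n$, the function $\rho=m!\,\mu/(d\xi)^m$ is either constant on the chart or, near a point where $d\rho\ne0$, can be taken as the first Darboux coordinate. In both cases $\rho=\rho(x_1)$, and we replace $x_1$ by $\int\rho\,dx_1$.

Translations in $x_2,\dots,x_n$ preserve (\ref{normal}). We can therefore reserve any finite number of disjoint small cubes, each carrying the same form $\Omega$ in centered coordinates.

\emph{The zeros.} In the coordinates (\ref{models}) we have $\Omega=\Lie_Y\Omega_1$ near the origin, where
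\begin{align}
\Omega_1=\left(\int_0^\infty e^{-2t}\theta(e^{-t}x_1)\,dt\right)dx_1\wedge dx_2+\sum_{j=2}^m\frac{dx_{2j-1}\wedge dx_{2j}}{\lambda_{2j-1}+\lambda_{2j}}.
\end{align}
The form $\Omega_1$ is closed, so locally $\Omega_1=d\eta_q$. Translating a small cube $K_q$ to the center of a reserved cube again gives (\ref{zero}).

\emph{The slabs.} There are linear maps $L_1,L_2$ of determinant one, both leaving $x_1$ unchanged, with
\begin{align}
L_1^*\Omega+L_2^*\Omega=2\,dx_j\wedge dx_k
\end{align}
for some $j\ne k$. If $m$ is odd, let $L_1$ be the identity and let $L_2$ reverse $x_2,x_4,\dots,x_{2m-2}$; then $(j,k)=(2m-1,2m)$. If $m$ is even, let $L_1$ be the shear $x_3\mapsto x_3+2x_2$ and let $L_2$ reverse $x_2,x_4,\dots,x_{2m}$; then $(j,k)=(2,4)$. For $m=1$ these forms have constant coefficients. For $m\ge2$ their coefficients depend only on $x_1$, and $1\notin\{j,k\}$.

Given two distinct flow box coordinates $r,s$ and a sign $\epsilon$, choose a signed permutation $\Pi$ of determinant one with $\Pi^*x_j=\epsilon r$ and $\Pi^*x_k=s$. If $m\ge2$, we also require $\Pi^*x_1\ne\pm z$, which is possible since $n\ge4$. The forms $\Omega'=\Pi^*L_1^*\Omega$ and $\Omega''=\Pi^*L_2^*\Omega$ then have coefficients independent of $z$, and
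\begin{align}
\Omega'+\Omega''=2\epsilon\,dr\wedge ds. \label{pair}
\end{align}
Reserve one cube for each of the finitely many forms obtained in this way, and take $\ell$ small compared with the cubes.

In place of (\ref{triples}), use the triple $(y_1,y_2,z)$ and, for each $k=1,\dots,n-1$, one triple $(y_{k'},z,y_k)$ with $k'\ne k$. Center the $y$ coordinates in each square $S_i$. For each triple and each $l$ use a pair of slabs. Embed them in their reserved cubes by $L_1\circ\Pi$ and $L_2\circ\Pi$, with $\epsilon=\epsilon_l$. Since $\Omega'$ and $\Omega''$ do not depend on $z$, we may first translate the slabs in $z$ to make their images disjoint. Lemma \ref{extend} gives $g_0$ as before.

By (\ref{pair}), $\xi_0$ agrees on the two slabs of a pair, up to exact forms, with two primitives whose sum on $Q_i$ is $2\epsilon_l\,r\,ds$. We let $g_1$ act by the same map $h_l$ on both. The pair then contributes $2\epsilon_l\langle(h_l^*-1)(r\,ds)\rangle$ to $\langle\gamma_i'\rangle$. Step 3 now applies with each $a$ halved. The first triple cancels the $dz$ component of $\langle\gamma_i\rangle$ and alters only the $dy_2$ component. The other triples have $s=z$, and cancel the $dy_k$ components with no further change. This completes the proof of Theorem \ref{rep}, and hence of Theorem \ref{main}.

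\subsection{Irrotational flows}

A flow with $v^\flat$ exact is described by $D=0$ and $A_0=A=0$. The same choice describes every irrotational flow if $\phi$ is allowed to be multivalued. With single valued fields, however, the hypothesis on the vorticity in Theorem \ref{main} cannot be dropped.

Let $M=\Sigma\times S^1$ with a product metric, where $\Sigma$ is a closed oriented surface of genus at least two. The uniform flow $v^\flat=d\vartheta$ along the circle is a steady Euler solution. Suppose that it had the form (\ref{poynting}). The circle valued function $f=\vartheta-\phi$ would satisfy $\nabla f=D\times B$. On a regular level set of $f$, the fields $D$ and $B$ would be tangent and linearly independent, so every component of that level set would be a torus.

The level set is homologous to $\Sigma\times\{\text{point}\}$, so one of these tori would project to $\Sigma$ with nonzero degree. A map of nonzero degree is injective on real cohomology. This is impossible here, since $b_1(\Sigma)\ge4$ while $b_1(T^2)=2$.

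\section{Boundary terms and edge charges}

We now return to $n=3$ and let $M$ have a boundary. From (\ref{parts}), the surface term in the variation of the action is
\begin{align}
\delta S_{\rm bdry}=\int dt\oint_{\partial M}\Big((D\cdot\hat n)(\delta A_0+v\cdot\delta A)-(v\cdot\hat n)(\delta\phi+D\cdot\delta A)\Big).
\end{align}
With the gauge field held fixed on the wall and $\phi$ free, it vanishes precisely when $v\cdot\hat n=0$. No condition on the vorticity arises. Since the Lagrangian is exactly gauge invariant, the conductor-like condition $\omega\cdot\hat n=0$ discussed in \cite{Eling3} is not needed for gauge invariance either.

The wall carries the electric charges associated with the Gauss law, and their magnetic counterparts,
\begin{align}
Q(\lambda)=\oint_{\partial M}\lambda\,D\cdot\hat n,\qquad \tilde Q(\lambda)=\oint_{\partial M}\lambda\,B\cdot\hat n.
\end{align}
The flow maps the wall to itself and transports the 2-forms $\iota_D\mu$ and $\iota_B\mu$. Both charges are therefore conserved whenever the function $\lambda$ is carried along by the flow.

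These charges have a direct fluid meaning. Let $\dv_\partial$ be the divergence along the wall. The identity $\hat n\cdot\curl W=\dv_\partial(W\times\hat n)$, applied to $W=D\times B$, gives
\begin{align}
\omega\cdot\hat n=\dv_\partial\big((D\cdot\hat n)\,B-(B\cdot\hat n)\,D\big).
\end{align}
If both charge densities vanish on an open part of the wall, no vortex line crosses that part. Theorem \ref{main} includes flows whose vortex lines do end on the wall, and every gauge field describing such a flow must carry edge charge.

\section{Discussion}

We have shown that one abelian gauge field with a constrained BF term describes all rotational incompressible Euler flows on compact connected oriented manifolds of dimension at least three. Incompressibility and the ideal Ohm law are field equations. In three dimensions, the vorticity and helicity field strengths proposed in \cite{Eling3} arise as composites, and neither the local nor the total helicity is forced to vanish. Since Theorem \ref{rep} allows any volume form, it can also be applied to the mass form $\rho\mu$ of a compressible fluid. For rotational $v$ it then gives $\rho(v-\nabla\phi)=D\times B$, with $D$ and $B$ divergence free.

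The theorem also gives a representation of viscous flows. Let $v$ be a smooth Navier-Stokes solution on the three-torus with rotational initial data, and let $X_t$ be the stochastic flow of $dX=v\,dt+\sqrt{2\nu}\,dW$, where $W$ is a Brownian motion. The formula of Constantin and Iyer \cite{CI} states that $v^\flat(t)=\mathbb E\,\mathbb P\,[X_{t*}v^\flat(0)]$, where $\mathbb P$ is the Leray projection. Write $v(0)$ in the form (\ref{poynting}). Since $X_t$ preserves volume and $\mathbb P$ removes gradients,
\begin{align}
v(t)=\mathbb E\,\mathbb P\,\big[X_{t*}D(0)\times X_{t*}B(0)\big].
\end{align}
Every such flow is thus the projected mean Poynting vector of a randomly advected gauge field. We do not know whether this average comes from a functional integral of the kind suggested in \cite{Eling3}.

Several other questions remain. The map from gauge fields to flows is many to one even after gauge transformations are removed, since the field line topology of $D$ can be chosen almost freely. It would be useful to describe its fibers. Our construction uses thin slabs and rapid oscillations, and gives no bound on $D$ and $B$ in terms of $v$. Finally, we imposed no condition on $D\cdot\hat n$ or $B\cdot\hat n$ at a wall. Section V shows that they cannot both be set to zero without losing flows, and we have not determined whether the theory stays complete when just one of them vanishes.

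\end{document}
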